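\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\textup{(\arabic*)}}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\Out}{Out}
\newcommand{\nsgp}{\trianglelefteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\ell}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title[A short proof of the diameter bound]
{A short proof of the diameter bound for arbitrary finite groups}
\author{Claude}
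\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group whose normal abelian sections have exponent at most
$\eps$ and whose nonabelian composition factors have diameter at most $d$.
Eberhard, Maini, Sabatini and Tracey proved that
$\diam(G) \ll \eps d (\log |G|)^{C}$, where $C \ge 36$ depends on the
composition factors. We give a short proof, which needs no generalization of the
P\'alfy--Wolf theorem and shows that one can take $C = 23$ for every $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ generate a finite group $G$. The \emph{length} $\len_X(g)$ of an element
$g$ is the least number of factors from $X \cup X^{-1}$ with product $g$, and the
length $\len_X(S)$ of a subset $S$ is the largest length of an element of $S$.
The \emph{diameter} $\diam(G)$ is the largest value of $\len_X(G)$ over all
generating sets $X$. We write $A \ll B$ if $A$ is at most an absolute constant
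times $B$.

Babai's conjecture \cite{BS92} predicts that nonabelian finite simple groups have
polylogarithmic diameter. It holds for groups of Lie type of bounded rank
\cite{BGT,PS}, and Helfgott and Seress \cite{HS} bounded $\diam(A_n)$
quasipolynomially in $n$. Eberhard, Maini, Sabatini and Tracey \cite{EMST}
recently showed how to pass from simple groups to all finite groups. Their bound
involves the parameters
\begin{align*}
  \eps(G) &= \max\{\exp(N/N') : N \nsgp G\},\\
  d(G) &= \max\bigl(\{\diam(T) : T \in \mathcal N(G)\} \cup \{1\}\bigr),\\
  \theta_1(G) &= \max\bigl(\{\log\diam(T)/\log\mu(T) : T \in \mathcal N(G)\}
  \cup \{1\}\bigr),
\end{align*}
where $\mathcal N(G)$ consists of the nonabelian composition factors of $G$ and
$\mu(T)$ is the least degree of a faithful permutation representation of $T$.
We give a shorter argument, in which $\theta_1(G)$ plays no part.

\begin{theorem}[Main Theorem]\label{thm:main}
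Every finite group $G$ satisfies
\[
  \diam(G) \ll \eps(G)\, d(G)\, (\log|G|)^{23}.
\]
\end{theorem}

As $\log|G| \ge 1$ unless $|G| \le 2$, this contains the main theorem of
\cite{EMST}.

\begin{corollary}[{\cite[Theorem~1.1]{EMST}}]\label{cor:EMST}
Every finite group $G$ satisfies
\[
  \diam(G) \ll \eps(G)\, d(G)\, (\log|G|)^{31 + 5\theta_1(G)}.
\]
\end{corollary}

The absolute exponent carries over to applications. For example, a transitive
group $G \le S_n$ has $\eps(G) \le n$ by \cite[Lemma~7.1]{EMST}, so
Theorem~\ref{thm:main} gives $\diam(G) \ll n^{25} d(G)$. The proof of
Theorem~\ref{thm:main} itself quotes no result of \cite{EMST}.

Here is the idea. The hard step is to find short elements in the socle of a group
with trivial soluble radical. As in \cite{EMST}, we descend through block systems
for the action on the simple factors of the socle. In \cite{EMST} the descent
carries a generating set, and crossing a composition factor $U$ by Schreier's
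lemma multiplies lengths by about $\diam(U)$. The product of these diameters is
the source of $\theta_1(G)$. It is controlled by a generalized P\'alfy--Wolf
theorem, proved in \cite[Section~4]{EMST} from the structure theory of primitive
linear groups.

We carry much less than a generating set. We fix one simple factor $T$ of the
socle, and ask only that the current subgroup contain short elements inducing a
nontrivial conjugacy class of inner automorphisms of $T$. This property survives
taking commutators. To cross an abelian factor, we take commutators of our
elements with each other. To cross a nonabelian factor $U$, we take commutators
with elements that centralize $U$. The latter need not lie in the current
subgroup, so they can be built directly from $X$, with a length bound independent
of how far we have descended. Every composition factor then costs a factor of
$4$, and two diameters are never multiplied. All we need to know about primitive
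groups is that their composition length is logarithmic in the degree, which is
part of a theorem of Pyber that is also quoted in \cite{EMST}. The generalized
P\'alfy--Wolf theorem, the reduction to monolithic groups and the separate bound
for direct products of simple groups all drop out.

Several ingredients are borrowed. Lemma~\ref{lem:milnor} and the descent of the
derived series in Section~\ref{sec:soluble} are from \cite[Section~3]{EMST}, and
the former goes back to Milnor \cite{Milnor}. Lemmas~\ref{lem:commutator}
and~\ref{lem:cheap} adapt the treatment of direct products of simple groups by
Babai--Seress \cite[Lemma~5.4]{BS92}, Helfgott \cite{Helfgott} and Dona
\cite{Dona}, in the form with conjugacy classes given in
\cite[Theorem~5.5]{EMST}. The induction on blocks is modelled on
\cite[Proposition~5.3]{EMST}, which builds on work of Wilson \cite{Wilson}. The
main new step is Lemma~\ref{lem:descent}.

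\section{Basic tools}\label{sec:basic}

Write $c(G)$ for the composition length of $G$. Apart from textbook group theory,
we use the following four known results. The last three depend on the
classification of finite simple groups.

\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}
\item \textup{(Glasby \cite{Glasby})} A finite soluble group $N \ne 1$ has
derived length less than $3\log_2\log_2|N| + 9$.
\item \textup{(Kohl \cite{Kohl}; see also \cite[Section~2]{GPRV})} A nonabelian
finite simple group $T$ has $|\Out(T)| \le \log_2|T|$.
\item \textup{(Liebeck--Shalev \cite[Theorem~1.1]{LS})} If $\mathcal C$ is a
nontrivial conjugacy class of a nonabelian finite simple group $T$, then
$T = \mathcal C^m$ for some $m \ll \log|T|$.
\item \textup{(Pyber \cite[Theorem~2.10]{Pyber}, with the constants of
Glasby--Praeger--Rosa--Verret \cite[Theorem~1.3]{GPRV})} A primitive permutation
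group $P$ of degree $s \ge 2$ has $c(P) \le \frac83\log_2 s - \frac43$.
\end{enumerate}
\end{theorem}

The proof in \cite{EMST} also relies on (1), on (2), on a covering bound like
(3), and on \cite[Theorem~2.10]{Pyber}.

From now on $G = \gen X$ is a nontrivial finite group, and we abbreviate
\[
  \lambda = \log_2|G|, \qquad \eps = \eps(G), \qquad d = d(G).
\]
Lengths refer to $X$ unless we say otherwise, and
$B(r) = \{g \in G : \len_X(g) \le r\}$.

\begin{lemma}[Schreier]\label{lem:schreier}
Let $K \le H \le G$, where $H$ is generated by elements of length at most $r$.
\begin{enumerate}
\item $K$ is generated by elements of length at most $2|H:K|\,r$.
\item If $K \nsgp H$, then $K$ is generated by elements of length at most
$(2\diam(H/K)+1)\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the given generating set of $H$, and choose a representative of least
$Y$-length in each right coset of $K$ in $H$. These have $Y$-length at most
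$|H:K|-1$, since the coset graph is connected, and at most $\diam(H/K)$ if
$K \nsgp H$. By Schreier's lemma, $K$ is generated by elements of the form
$ayb^{-1}$, where $y \in Y$ and $a, b$ are representatives.
\end{proof}

\begin{lemma}[Milnor]\label{lem:milnor}
The normal closure in $G$ of a subset $Y$ is generated by elements of length at
most $\len_X(Y) + 2\lambda$.
\end{lemma}

\begin{proof}
The subgroups $N_i = \gen{y^g : y \in Y,\ g \in B(i)}$ increase with $i$, and
each strict inclusion at least doubles the order. Hence $N_k = N_{k+1}$ for some
$k \le \lambda$. This $N_k$ is normalized by $X$, so it is the normal closure
of~$Y$.
\end{proof}

\section{Soluble normal subgroups}\label{sec:soluble}

A single short nontrivial element of the soluble radical $\sol(G)$ yields a whole
normal subgroup of short elements.

\begin{proposition}\label{prop:soluble}
If $1 \ne g \in \sol(G)$, then $G$ has a normal subgroup $A \ne 1$ with
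\[
  \len_X(A) \ll \eps\lambda^6\,(\len_X(g) + \lambda)\log_2|A|.
\]
\end{proposition}

\begin{proof}
Let $N$ be the normal closure of $g$, and let $L$ be its derived length. Let
$r_i$ be least such that the term $N^{(i)}$ of the derived series is generated by
elements of length at most $r_i$. The commutators of pairs of these generators
have normal closure $N^{(i+1)}$ in $G$. Lemma~\ref{lem:milnor} therefore gives
\[
  r_0 \le \len_X(g) + 2\lambda, \qquad r_{i+1} \le 4r_i + 2\lambda.
\]
Thus $r_{i+1} + \lambda \le 4(r_i + \lambda)$, and by
Theorem~\ref{thm:quoted}(1),
\[
  r_{L-1} \le 4^{L-1}(\len_X(g) + 3\lambda) \ll \lambda^6(\len_X(g) + \lambda).
\]
The subgroup $A = N^{(L-1)}$ is nontrivial, abelian and normal in $G$, so its
exponent is at most $\eps$. After discarding redundant generators, we have at
most $\log_2|A|$ generators of $A$, each of length at most $r_{L-1}$. Hence
$\len_X(A) \le \eps\, r_{L-1} \log_2|A|$.
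\end{proof}

\section{Groups with trivial soluble radical}\label{sec:socle}

The elements that induce inner automorphisms on a simple factor form a subgroup
of small index.

\begin{lemma}\label{lem:index}
Let $U$ be a simple direct factor of a nonabelian minimal normal subgroup of a
finite group $H$. Then $|H : U \times C_H(U)| \le \log_2|H|$.
\end{lemma}

\begin{proof}
If the minimal normal subgroup has $k$ factors, then $|H : N_H(U)| = k$. Also
$N_H(U)/(U \times C_H(U))$ embeds in $\Out(U)$. By Theorem~\ref{thm:quoted}(2),
the index is at most $k\log_2|U| \le \log_2|H|$.
\end{proof}

For the rest of this section assume that $\sol(G) = 1$. Then the socle $\soc(G)$
is the direct product of a set $\Omega$ of nonabelian simple groups, and its
centralizer in $G$ is trivial. The group $G$ acts on $\Omega$ by conjugation, and
$|\Omega| \le \lambda$. Fix $T \in \Omega$, put
\[
  \Gamma = T \times C_G(T), \qquad D = 16\lambda^3 d,
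\]
and let $\pi : \Gamma \to T$ be the projection. By Lemma~\ref{lem:index},
$|G:\Gamma| \le \lambda$.

Define the \emph{cost} $\rho(A)$ of a subgroup $A$ with $T \le A \le G$ to be the
least $r \ge D$ such that
\[
  \pi(A \cap \Gamma \cap B(r)) \text{ contains a nontrivial conjugacy class of } T.
\]
Enlarging a subgroup cannot increase its cost. Our goal is to bound $\rho(T)$,
and we do so by combining the next two lemmas.

\begin{lemma}[commutator rule]\label{lem:commutator}
Let $A_1, A_2, \dots$ be subgroups of $G$ containing $T$.
\begin{enumerate}
\item $\rho([A_1,A_2]) \le 4\max\{\rho(A_1), \rho(A_2)\}$.
\item If $A_1, \dots, A_k$ normalize one another, then
\[
  \rho(A_1 \cap \dots \cap A_k) \le 4^{\ceil{\log_2 k}} \max_i \rho(A_i)
  \le 4k^2 \max_i \rho(A_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Note that $T = [T,T] \le [A_1,A_2]$. Let $r$ be the larger of the two costs,
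and let $\mathcal C_i$ be a nontrivial class contained in
$\pi(A_i \cap \Gamma \cap B(r))$. The set
\[
  \{[a,b] : a \in \mathcal C_1,\ b \in \mathcal C_2\}
  \subseteq \pi([A_1,A_2] \cap \Gamma \cap B(4r))
\]
is a union of conjugacy classes of $T$. It is not $\{1\}$, because
$\mathcal C_2$ generates $T$ and $Z(T) = 1$.

(2) Two subgroups that normalize each other satisfy
$[A_1,A_2] \le A_1 \cap A_2$, so the case $k = 2$ follows from (1). In general,
split the family into two parts of size at most $\ceil{k/2}$. The intersections
of the two parts normalize each other, and induction completes the proof.
\end{proof}

The next lemma is the only place where the diameters of the composition factors
are used.

\begin{lemma}\label{lem:cheap}
Suppose that $T \le C \nsgp H \le G$, where $|G:H| \le \lambda^2$ and
$\diam(H/C) \le d$. Then $\rho(C) = D$. In particular $\rho(G) = D$.
\end{lemma}

\begin{proof}
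Apply Lemma~\ref{lem:schreier} along the chain
$G \ge H \ge C \ge C \cap \Gamma$, whose last step has index at most $\lambda$.
It shows that $C \cap \Gamma$ is generated by elements of length at most
\[
  2\lambda^2 \cdot (2d+1) \cdot 2\lambda \le 12\lambda^3 d.
\]
Since $T \le C \cap \Gamma$, one of these generators, say $z$, has
$\pi(z) \ne 1$.

The subgroup $H \cap \Gamma$ has index at most $\lambda^3$ in $G$, so it is
generated by elements of length at most $2\lambda^3$. Their images under $\pi$
generate $T$, and $\diam(T) \le d$. Thus every element of $T$ equals $\pi(h)$ for
some $h \in H \cap \Gamma$ of length at most $2\lambda^3 d$. The corresponding
conjugates $z^h$ lie in $C \cap \Gamma \cap B(D)$, and their images make up the
class of $\pi(z)$.
\end{proof}

We can now cross any composition factor at a cost of $4$, whatever its diameter.

\begin{lemma}\label{lem:descent}
Let $H \le G$ have index at most $\lambda$. Let $K$ and $M$ be normal subgroups
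of $H$ such that $T \le K \le M$ and $M$ is subnormal in $G$. Then
\[
  \rho(K) \le 4^{c(M/K)}\rho(M).
\]
\end{lemma}

\begin{proof}
Every normal subgroup of $H$ between $K$ and $M$ is normal in $M$, and hence
subnormal in $G$. By refining $K \le M$, we may therefore assume that $M/K$ is a
minimal normal subgroup of $H/K$. If it is abelian, then $[M,M] \le K$, so
$\rho(K) \le 4\rho(M)$ by Lemma~\ref{lem:commutator}(1).

Otherwise $M/K = U_1 \times \dots \times U_k$, where the $U_j$ are nonabelian
simple groups and $k = c(M/K)$. As $M$ is subnormal in $G$, each $U_j$ is a
composition factor of $G$, so $\diam(U_j) \le d$. Define subgroups
$C_j \nsgp H_j$ of $H$ by
\[
  C_j/K = C_{H/K}(U_j), \qquad H_j/K = U_j \times (C_j/K).
\]
Then $T \le C_j$ and $H_j/C_j \cong U_j$. Lemma~\ref{lem:index}, applied to
$H/K$, gives $|H:H_j| \le \lambda$, and so $|G:H_j| \le \lambda^2$. By
Lemma~\ref{lem:cheap},
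\[
  \rho(C_j) = D \le \rho(M).
\]
Both $M$ and $C_j$ are normal subgroups of $H_j$, so
$\rho(M \cap C_j) \le 4\rho(M)$ by Lemma~\ref{lem:commutator}(2). The $k$
subgroups $M \cap C_j$ are normal in $M$, and they intersect in $K$ because $M/K$
has trivial centre. A second application of Lemma~\ref{lem:commutator}(2) gives
\[
  \rho(K) \le 4^{1 + \ceil{\log_2 k}}\rho(M) \le 4^k\rho(M). \qedhere
\]
\end{proof}

If a subgroup $M$ preserves $\Delta \subseteq \Omega$, write $M_{(\Delta)}$ for
the kernel of its action on $\Delta$. Since $T$ acts trivially on $\Omega$, this
kernel contains $T$ whenever $M$ does.

\begin{lemma}\label{lem:blocks}
Let $\Delta \subseteq \Omega$ be an orbit of a subgroup $H \le G$ with
$|G:H|\,|\Delta| \le \lambda$. Suppose that $T \le M \nsgp H$ and that $M$ is
subnormal in $G$. Then
\[
  \rho(M_{(\Delta)}) \le |\Delta|^8\rho(M).
\]
\end{lemma}

\begin{proof}
We argue by induction on $|\Delta|$. If $|\Delta| = 1$, then $M_{(\Delta)} = M$.
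Otherwise partition $\Delta$ into $s \ge 2$ blocks $\Delta_1, \dots, \Delta_s$,
possibly singletons, which $H$ permutes primitively. Let $K$ be the kernel of the
action of $M$ on the set of blocks. Then $T \le K \nsgp H$, and $M/K$ is
isomorphic to a normal subgroup of a primitive group of degree $s$. By
Theorem~\ref{thm:quoted}(4), $c(M/K) \le 3\log_2 s - 1$, so
Lemma~\ref{lem:descent} gives
\[
  \rho(K) \le \tfrac14 s^6\rho(M).
\]

Let $H_i$ be the setwise stabilizer of $\Delta_i$ in $H$. It is transitive on
$\Delta_i$, and $|G:H_i|\,|\Delta_i| = |G:H|\,|\Delta|$. Moreover
$K \nsgp H_i$, and $K$ is subnormal in $G$. The induction hypothesis gives
\[
  \rho(K_{(\Delta_i)}) \le (|\Delta|/s)^8\rho(K) \qquad (1 \le i \le s).
\]
These $s$ subgroups are normal in $K$ and intersect in $M_{(\Delta)}$. By
Lemma~\ref{lem:commutator}(2),
\[
  \rho(M_{(\Delta)})
  \le 4s^2 \cdot (|\Delta|/s)^8 \cdot \tfrac14 s^6\rho(M)
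  = |\Delta|^8\rho(M). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:socle}
If $\sol(G) = 1$, then $\len_X(\soc(G)) \ll \lambda^{16}d$.
\end{proposition}

\begin{proof}
For each orbit $\Delta$ of $G$ on $\Omega$, Lemma~\ref{lem:blocks} with
$H = M = G$ gives $\rho(G_{(\Delta)}) \le \lambda^8 D$. There are at most
$\lambda$ orbits, so by Lemma~\ref{lem:commutator}(2) the kernel
$K = G_{(\Omega)}$ satisfies $\rho(K) \le 4\lambda^{10}D$.

Let $U \in \Omega \setminus \{T\}$. By Lemma~\ref{lem:index}, we may apply
Lemma~\ref{lem:cheap} with $H = U \times C_G(U)$ to get $\rho(C_G(U)) = D$. As
$K$ and $C_G(U)$ normalize each other, $\rho(C_K(U)) \le 16\lambda^{10}D$. The
subgroups $C_K(U)$ are normal in $K$, so
\[
  \rho(J) \le 64\lambda^{12}D,
  \qquad\text{where}\quad J = K \cap \bigcap_{U \ne T} C_K(U).
\]
Now $T \le J$, and $J \cap C_G(T) = 1$ because this intersection centralizes the
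socle. Hence $J \cap \Gamma = T$. In other words, $B(64\lambda^{12}D)$ contains a
nontrivial conjugacy class of $T$ itself. By Theorem~\ref{thm:quoted}(3),
\[
  \len_X(T) \ll \lambda^{12}D\log|T|.
\]
This holds for every choice of $T \in \Omega$. Summing over $T$ gives
$\len_X(\soc(G)) \ll \lambda^{13}D \ll \lambda^{16}d$.
\end{proof}

\section{Arbitrary finite groups}\label{sec:general}

We now drop the assumption on the soluble radical.

\begin{lemma}\label{lem:step}
There is an absolute constant $c_0$ such that every nontrivial finite group
$G = \gen X$ has a normal subgroup $N \ne 1$ with
\[
  \len_X(N) \le c_0\,\eps d\lambda^{22}\log_2|N|.
\]
\end{lemma}

\begin{proof}
If $G$ is soluble, apply Proposition~\ref{prop:soluble} to a nontrivial element
of $X$. Otherwise let $R = \sol(G)$ and $S/R = \soc(G/R)$. By
Proposition~\ref{prop:socle} applied to $G/R$, there is an $r$ with
$2 \le r \ll \lambda^{16}d$ such that the set $Y = S \cap B(r)$ satisfies
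$S = RY$.

If $B(3r)$ contains a nontrivial element of $R$, then
Proposition~\ref{prop:soluble} provides the required subgroup. Suppose it does
not. Given $g \in S \cap B(2r)$, choose $y \in Y$ with $gy^{-1} \in R$. This
element has length at most $3r$, so $g = y$. Thus $S \cap B(2r) = Y$. It follows
that $Y$ is closed under multiplication and, since $r + 2 \le 2r$, under
conjugation by $X$. So $Y$ is a normal subgroup of $G$ of length at most $r$. It
is nontrivial because $RY = S \ne R$, and we take $N = Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|G|$ that
\[
  \diam(G) \le c_0\,\eps(G)\,d(G)\,(\log_2|G|)^{23}.
\]
This is clear for the trivial group. Let $G = \gen X$ be nontrivial, and take $N$
from Lemma~\ref{lem:step}. We have $d(G/N) \le d$. We also have
$\eps(G/N) \le \eps$, since for $N \le M \nsgp G$ the abelianization of $M/N$ is
a quotient of $M/M'$. Every coset of $N$ contains an element of length at most
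$\diam(G/N)$, so
\begin{align*}
  \len_X(G) &\le \len_X(N) + \diam(G/N)\\
  &\le c_0\,\eps d\lambda^{22}\bigl(\log_2|N| + \log_2|G/N|\bigr)
  = c_0\,\eps d\lambda^{23}. \qedhere
\end{align*}
\end{proof}

\begin{remark}
The precise constants in Theorem~\ref{thm:quoted}(2) and (4) are not essential.
Any bound $|\Out(T)| \ll \log|T|$, such as that of \cite[Section~7]{GMP}, changes
only the implied constant. The earlier form $c(P) \le 4.25\log_2 s$ of Pyber's
theorem \cite[Corollary~6.7]{GMP} gives the exponent $13$ in
Lemma~\ref{lem:blocks} and $28$ in Theorem~\ref{thm:main}, which is still enough
for Corollary~\ref{cor:EMST}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS92}
L.~Babai and \'A.~Seress, \emph{On the diameter of permutation groups},
European J. Combin. \textbf{13} (1992), 231--243.

\bibitem{BGT}
E.~Breuillard, B.~Green and T.~Tao, \emph{Approximate subgroups of linear
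groups}, Geom. Funct. Anal. \textbf{21} (2011), 774--819.

\bibitem{Dona}
D.~Dona, \emph{The diameter of products of finite simple groups},
arXiv:1902.06932.

\bibitem{EMST}
S.~Eberhard, E.~Maini, L.~Sabatini and G.~Tracey, \emph{Diameter bounds for
arbitrary finite groups and applications}, arXiv:2604.15303.

\bibitem{Glasby}
S.~P. Glasby, \emph{The composition and derived lengths of a soluble group},
J. Algebra \textbf{120} (1989), 406--413.

\bibitem{GPRV}
S.~P. Glasby, C.~E. Praeger, K.~Rosa and G.~Verret, \emph{Bounding the
composition length of primitive permutation groups and completely reducible
linear groups}, J. Lond. Math. Soc. (2) \textbf{98} (2018), 557--572;
arXiv:1712.05520.

\bibitem{GMP}
R.~M. Guralnick, A.~Mar\'oti and L.~Pyber, \emph{Normalizers of primitive
permutation groups}, Adv. Math. \textbf{310} (2017), 1017--1063.

\bibitem{Helfgott}
H.~A. Helfgott, \emph{Growth in linear algebraic groups and permutation groups:
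towards a unified perspective}, Groups St Andrews 2017 in Birmingham, Cambridge
Univ. Press, 2019.

\bibitem{HS}
H.~A. Helfgott and \'A.~Seress, \emph{On the diameter of permutation groups},
Ann. of Math. (2) \textbf{179} (2014), 611--658.

\bibitem{Kohl}
S.~Kohl, \emph{A bound on the order of the outer automorphism group of a finite
simple group of given order}, preprint, 2003.

\bibitem{LS}
M.~W. Liebeck and A.~Shalev, \emph{Diameters of finite simple groups: sharp
bounds and applications}, Ann. of Math. (2) \textbf{154} (2001), 383--406.

\bibitem{Milnor}
J.~Milnor, \emph{Growth of finitely generated solvable groups},
J. Differential Geometry \textbf{2} (1968), 447--449.

\bibitem{Pyber}
L.~Pyber, \emph{Asymptotic results for permutation groups}, Groups and
Computation, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{11},
Amer. Math. Soc., 1993, 197--219.

\bibitem{PS}
L.~Pyber and E.~Szab\'o, \emph{Growth in finite simple groups of Lie type},
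J. Amer. Math. Soc. \textbf{29} (2016), 95--146.

\bibitem{Wilson}
J.~S. Wilson, \emph{The gap in the growth of residually soluble groups},
Bull. Lond. Math. Soc. \textbf{43} (2011), 576--582.

\end{thebibliography}
\end{document}
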